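\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[The Brinkman--Rice tail and the thermal Nagaoka polaron]{The Brinkman--Rice band tail\\ and the thermal Nagaoka polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the low temperature behaviour of one hole in the Hubbard model with infinite repulsion, in the thermodynamic limit and in every dimension $d\geq2$. The electrons have $q\geq 2$ spin states. We prove that the integrated density of states at distance $E$ from the band edge is $\exp\{-(A+o(1))E^{-d/2}\}$, with an explicit constant $A$. This is the band tail predicted by Brinkman and Rice. We also prove Andreev's formula for the free energy of the hole, and we compute the scaling limit of the hole--spin--spin correlation function. It shows that at inverse temperature $\beta$ the hole lives in a saturated ferromagnetic ball of radius $r_*\beta^{1/(d+2)}$, surrounded by a paramagnet. At positive hole density $\delta$ we show, uniformly in the volume, that the spins around a typical hole are aligned at all distances small compared with $\min\{\beta^{1/(d+2)},\delta^{-1/d}\}$.
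\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

The Hubbard model with infinite repulsion is a basic model of magnetism produced by the motion of electrons alone. Its Hamiltonian contains no interaction between spins, only a hopping term and an exclusion rule. See \cite{Tasaki} for an account of the subject.

Informally, the model with one hole is a sliding puzzle. Every site but one carries a tile, painted with one of $q$ colours, and a tile next to the empty site may slide into it. The colour is the spin, and $q=2$ for electrons. The hole performs a simple random walk, and in dimension $d\geq2$ it rearranges the colours as it goes. The normalized partition function is the probability that a randomly coloured puzzle is back in its initial state at time $\beta$.

Nagaoka \cite{Nagaoka} and Thouless \cite{Thouless} showed that in a finite box the ground state with one hole is a saturated ferromagnet. Such states are an exponentially small fraction of all states, so this result does not describe the infinite system at any positive temperature. For that regime there are two classical predictions. Brinkman and Rice \cite{BR} found that the band of the hole is narrowed, but has thin tails reaching the edges of the free band. Andreev \cite{Andreev} argued that at low temperature the hole polarizes a ball around itself, whose radius balances the kinetic energy of the hole against the entropy lost by the spins. This object is the thermal Nagaoka polaron. Ferromagnetic correlations around single dopants have recently been imaged with cold atoms, on the triangular lattice \cite{Lebrat,Prichard}.

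The polarized ball is a trial state, and gives a lower bound on the partition function. The problem is to show that nothing does better. To our knowledge this has remained open. Aizenman and Lieb \cite{AL} proved that at positive temperature the hole enhances the magnetization in an external field, but their inequality does not give the size of the effect. The closest rigorous work is that of Feldheim and Sodin \cite{FS}. They consider the puzzle in which all tiles are distinct, formally $q=\infty$, and obtain Lifshitz tails by a Peierls argument, without a sharp constant. Here we prove both predictions, with the sharp constants, for all $d\geq2$ and $q\geq 2$. We also show that the Gibbs state itself consists of a ferromagnetic ball in a paramagnetic background.

Let us comment on the proof. The answer coincides with the one of Donsker and Varadhan \cite{DV} for a random walk among traps, as if every colour but one were a trap. However, the hole is never killed, and it carries the supposed traps along. Moreover, a ferromagnet may point in any direction, so the favourable regions cannot be recognized by looking at the colours. We recognize them instead through the total spin of mesoscopic blocks, and we use two facts about this observable.

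The first is a replacement lemma, in the spirit of \cite{KOV}: a hole of small kinetic energy can only be found in blocks whose total spin is nearly maximal. It is proved by a comparison of Dirichlet forms along paths \cite{DSC}, a method applied to the fifteen puzzle in \cite{MR}. The local step uses Wilson's theorem on graph puzzles \cite{Wilson}, whose relevance to Nagaoka ferromagnetism was pointed out in \cite{BSL}. The second fact is that the total spin of a block changes only through its boundary, one electron at a time. It is therefore a slow variable, and it can be measured at a negligible cost in energy. After this measurement the polarized region is a fixed set, and the Faber--Krahn inequality applies.

The sharp results concern one hole. At positive density of holes we obtain ferromagnetic order on a finite length scale, without a sharp constant, and we make no claim about long range order.

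The paper is organized as follows. Section~\ref{s2} defines the model and states the results. Section~\ref{s3} contains the replacement lemma and the entropy bounds. In Section~\ref{s4} we decompose the Gibbs state into localized states. The upper bound is proved in Section~\ref{s5}, the lower bound in Section~\ref{s6}, and the shape theorem in Section~\ref{s7}. Two auxiliary facts are left to Appendix~\ref{app}.

\section{Statement of results}\label{s2}

\subsection{The model}
Fix $d\geq2$ and $q\geq2$. Let $\Lambda=(\bb Z/M\bb Z)^d$, with $M\geq4$ even, and let $V=M^d$. The Hubbard Hamiltonian with infinite repulsion and unit hopping is
\[
H\;=\;-\sum_{\{x,y\}}\sum_{\sigma=1}^q\mc P\big(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma}\big)\mc P\,,
\]
where the first sum runs over the edges of $\Lambda$ and $\mc P$ projects on the states with at most one electron per site. These states have an orthonormal basis $|\xi\>$, $\xi\in\{0,1,\dots,q\}^\Lambda$, where $\xi(x)=0$ means that there is a hole at $x$. We denote by $\mc H_N$ the sector with $N\geq 1$ holes, and by $h_x$ the projection on $\{\xi(x)=0\}$.

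Order the sites of $\Lambda$. For a permutation $\pi$ of $\Lambda$, let $P_\pi|\xi\>=\pm|\xi\circ\pi^{-1}\>$, where the sign is that of the reordering of the holes induced by $\pi$. This is a unitary representation, and $P_\pi h_x=h_{\pi(x)}P_\pi$. With one hole, all signs are $+$. We write $P_{xy}$, or $P_e$ for an edge $e=\{x,y\}$, when $\pi$ is a transposition. On two occupied sites $P_{xy}$ exchanges the spins, so that $P_{xy}=2\,\mathbf S_x\cdot\mathbf S_y+\frac12$ if $q=2$. On two holes it equals $-1$.

Let $h_e=h_x+h_y-h_xh_y$, a projection that commutes with $P_e$. After a standard change of signs in the basis, recalled in Appendix~\ref{app},
\begin{equation}\label{K}
K\;:=\;H+2dN\;=\;\sum_e h_e(1-P_e)\qquad\text{on }\mc H_N\,.
\end{equation}
The Gibbs state on $\mc H_N$ is $\rho=e^{-\beta K}/\tr e^{-\beta K}$.

\subsection{Partition function and density of states}
For one hole, $\dim\mc H_1=Vq^{V-1}$, and we set
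\[
Z_M(\beta)\;=\;\frac{\tr_{\mc H_1}e^{-\beta K}}{Vq^{V-1}}\,.
\]
Each moment $\tr K^k/\dim\mc H_1$ is independent of $M$ for large $M$. Hence the normalized eigenvalue counting measure of $K$ converges weakly as $M\to\infty$. The distribution function $\mc N(E)$ of the limit is the \textit{integrated density of states}, with the energy $E$ measured from the edge $-2d$ of the free band. Its Laplace transform is $Z(\beta)=\lim_M Z_M(\beta)$.

\subsection{Notations}
We collect here the notation used throughout the paper.\smallskip

$\bullet$ $C$ and $c$ are positive constants that depend only on $d$ and $q$, and may change from line to line. We write $|A|$ for the cardinality of a set of sites and for the volume of a subset of $\bb R^d$.\smallskip

$\bullet$ $b_d$ is the volume of the unit ball of $\bb R^d$, and $\lambda_d$ is the first Dirichlet eigenvalue of $-\Delta$ on this ball. The positive $L^2$-normalized eigenfunction, extended by zero, is denoted by $\varphi$.\smallskip

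$\bullet$ The minimum and the minimizer of $r\mapsto\lambda_dr^{-2}+b_dr^d\log q$ are
\begin{equation}\label{cstar}
c_*=\frac{d+2}{2}\,(b_d\log q)^{\frac2{d+2}}\Big(\frac{2\lambda_d}{d}\Big)^{\frac d{d+2}},\qquad r_*=\Big(\frac{2\lambda_d}{d\,b_d\log q}\Big)^{\frac1{d+2}}.
\end{equation}
We write $\mc B_*$ for the centred ball of radius $r_*$, and $\varphi_*=r_*^{-d/2}\varphi(\cdot/r_*)$.\smallskip

$\bullet$ We set $L=\beta^{1/(d+2)}$ and $R=r_*L$. Unless stated otherwise, limits and the symbol $o(\cdot)$ refer to an arbitrary sequence of parameters with
\begin{equation}\label{regime}
\beta\to\infty\qquad\text{and}\qquad M/L\to\infty\,.
\end{equation}
In particular, the thermodynamic limit may be taken first.\smallskip

$\bullet$ $S(\rho)=-\tr\rho\log\rho$ is the entropy. For a set of sites $A$, $K_A$ is the sum in \eqref{K} restricted to the edges contained in $A$.

\subsection{Main results}
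The first two theorems give the free energy and the band tail.

\begin{theorem}[Free energy]\label{thm:free}
In the limit \eqref{regime}, $\;\beta^{-d/(d+2)}\log Z_M(\beta)\to-c_*$.
\end{theorem}

\begin{theorem}[Band tail]\label{thm:tail}
$\displaystyle\lim_{E\downarrow0}E^{d/2}\log\mc N(E)=-b_d\,\lambda_d^{d/2}\log q$.
\end{theorem}

For electrons on the square lattice, let $j_0$ be the first zero of the Bessel function $J_0$. The free energy of the hole is then $-4+(2j_0+o(1))\sqrt{\pi\beta^{-1}\log2}$, and $\log\mc N(E)\sim-\pi j_0^2\log2/E$.

To describe the Gibbs state on $\mc H_1$ we use the spin correlation seen from the hole. For distinct $y,z\neq0$, let
\[
G(y,z)\;=\;\frac{q}{q-1}\,\tr\Big[\rho\sum_{x\in\Lambda}h_x\Big(P_{x+y,x+z}-\frac1q\Big)\Big]\,.
\]
It equals $1$ for aligned spins and $0$ for independent, unpolarized spins. If $q=2$, it is the expectation of $4\,\mathbf S_y\cdot\mathbf S_z$ given that the hole is at the origin.

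\begin{theorem}[Shape of the polaron]\label{thm:shape}
For every continuous $F:\bb R^d\times\bb R^d\to\bb R$ of compact support, in the limit \eqref{regime},
\[
\frac1{R^{2d}}\sum_{y,z}F\big(\tfrac yR,\tfrac zR\big)\,G(y,z)\;\longrightarrow\;\iint F(y,z)\,\Phi(y,z)\,dy\,dz\,,
\]
where the sum runs over distinct nonzero $y,z\in\bb Z^d$, and
\[
\Phi(y,z)\;=\;\int\varphi(w)^2\,\one\{|w+y|<1,\ |w+z|<1\}\,dw\,.
\]
\end{theorem}

Thus the hole has probability density $\varphi^2$ in a ball of radius $R$. Two spins are aligned if both belong to this ball, and uncorrelated otherwise.

The last result holds for any number of holes. For $y\neq z$, let
\[
\Pi_{yz}\;=\;\tfrac12(1-h_y)(1-h_z)(1-P_{yz})+h_yh_z\,.
\]
This is the projection on the states in which $y$ and $z$ carry an antisymmetric pair of spins (a singlet, if $q=2$) or two holes.

\begin{theorem}[Positive density of holes]\label{thm:density}
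Let $\beta\geq1$, $1\leq N\leq V$, and $R_0=\min\{\beta^{1/(d+2)},(V/N)^{1/d}\}$. For every integer $1\leq\ell\leq R_0/4$, the Gibbs state on $\mc H_N$ satisfies
\[
\frac1{N\ell^{2d}}\sum_{x\in\Lambda}\ \sum_{\substack{0<|y|,|z|\leq\ell\\ y\neq z}}\tr\big[\rho\,h_x\,\Pi_{x+y,x+z}\big]\;\leq\;C\Big(\frac\ell{R_0}\Big)^2.
\]
\end{theorem}

Theorem~\ref{thm:shape} shows that the order of the length $\beta^{1/(d+2)}$ cannot be improved in this statement.

\section{Replacement lemma and entropy bounds}\label{s3}

\subsection{Estimates on Dirichlet forms}
In this subsection the number of holes is arbitrary. For a vector $\psi$, an edge $e$ and distinct sites $x,y,z$, let
\[
D_e\;=\;\|h_e(1-P_e)\psi\|\,,\qquad U(x,y,z)\;=\;\|(1-P_{yz})h_x\psi\|\,.
\]
Then $D_e^2=2\<\psi,h_e(1-P_e)\psi\>$ and $U(x,y,z)^2=2\<\psi,h_x(1-P_{yz})\psi\>$.

We need the following case of Wilson's theorem \cite{Wilson}. On a finite, $2$-connected, bipartite graph which is not a cycle, the permutations of the tiles produced by the closed paths of the empty site form the alternating group. This applies to lattice cubes of side at least $3$ in dimension $d\geq2$.

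\begin{lemma}\label{lem:local}
If $x,y,z$ belong to a cube $\mc C$ of side $2q+2$, then $U(x,y,z)\leq C\sum_{e\subset\mc C}D_e$.
\end{lemma}

\begin{proof}
We may assume that the sites of $\mc C$ come first in the ordering, since a change of ordering is a diagonal unitary transformation. All the operators involved are then fixed finite matrices tensored with the identity. It is therefore enough to show that $U(x,y,z)=0$ whenever $D_e=0$ for all $e\subset\mc C$.

For an edge $e=\{v,v'\}\subset\mc C$ we then have $P_eh_v\psi=h_{v'}P_e\psi=h_{v'}\psi$. Following closed paths from $x$, Wilson's theorem shows that $h_x\psi$ is invariant under the even permutations of $\mc C\setminus\{x\}$. Hence $(1-P_{yz})h_x\psi$ is antisymmetric on $\mc C\setminus\{x\}$. An antisymmetric vector vanishes on configurations with two equal spins, so it is supported on configurations with at most $q$ electrons in $\mc C$.

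Any such configuration has two adjacent holes in $\mc C$. Since $h_e(1-P_e)=2$ on two adjacent holes, $\psi$ vanishes on these configurations. The operator $(1-P_{yz})h_x$ preserves the number of electrons in $\mc C$, and we conclude that $(1-P_{yz})h_x\psi=0$.
\end{proof}

For a finite set $B\subset\bb Z^d$, let $B^+$ be the set of sites within distance $C_0$ of the convex hull of $B$, where $C_0=C_0(d,q)$ is a large constant. We only consider sets such that $B^+$ embeds in the torus.

\begin{proposition}[Replacement lemma]\label{prop:repl}
If $B$ has diameter at most $\ell\geq1$, then
\[
\sum_{\substack{x,y,z\in B\\ \rm distinct}}h_x(1-P_{yz})\;\leq\;C\,\ell^{2d+2}\,K_{B^+}\,.
\]
\end{proposition}

\begin{proof}
Think of $(x,y,z)$ as the positions of a hole and of two marked tiles. Let $e=\{x,x'\}$ be an edge and $\tau$ the corresponding transposition. We have $P_e(1-P_{yz})h_x=(1-P_{\tau y,\tau z})h_{x'}P_e$ and $\|h_{x'}(1-P_e)\psi\|\leq D_e$. Therefore one move of the puzzle changes $U$ by at most $2D_e$:
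\begin{equation}\label{move}
\big|U(x,y,z)-U(x',\tau y,\tau z)\big|\;\leq\;2D_e\,.
\end{equation}

Given distinct $x,y,z\in B$, choose monotone lattice paths $\Gamma_1$ from $x$ to $y$ and $\Gamma_2$ from $y$ to $z$, which stay within distance $d$ of the corresponding segments. First move the hole along $\Gamma_1$, up to the last site before $y$. The first tile does not move, and the second one moves at most once, to a site $z'$.

Now repeat the following step as long as $z'$ is outside the cube of side $3$ centred at the first tile. This cube with its centre removed is connected, because $d\geq2$. Move the hole inside it to the next site of $\Gamma_2$, and exchange the hole with the first tile. The step takes at most $3^d$ moves and does not displace the second tile. Since $|z-z'|\leq1$, the procedure stops, and then the hole and the two tiles lie in a cube of side $2q+2$.

Each edge has been used at most $C$ times. By \eqref{move} and Lemma~\ref{lem:local},
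\[
U(x,y,z)^2\;\leq\;\Big(C\sum_{e\in\Gamma}D_e\Big)^2\;\leq\;C\ell\sum_{e\in\Gamma}D_e^2\,,
\]
where $\Gamma=\Gamma(x,y,z)$ is the set of edges within distance $C_0$ of $[x,y]\cup[y,z]$.

Fix $e\subset B^+$. If $x$ is at distance $r$ from $e$, at most $C\ell^d(1+r)^{1-d}$ sites $y\in B$ are such that $[x,y]$ passes within distance $C_0$ of $e$. Summing over $x$ gives at most $C\ell^{d+1}$ pairs. Hence $e\in\Gamma(x,y,z)$ for at most $C\ell^{2d+1}$ triples, and the claim follows by summing over the triples.
\end{proof}

\subsection{Block spins and entropy bounds}
From here on there is one hole, except in Subsection~\ref{sub:density}. For $1\leq\sigma,\sigma'\leq q$, let $X_y^{\sigma\sigma'}$ be the operator $|\sigma\>\<\sigma'|$ at the site $y$. For a cube $B$ of side $\ell$, define
\[
m_B^{\sigma\sigma'}=\frac1{|B|}\sum_{y\in B}X_y^{\sigma\sigma'}\,,\qquad Q_B=\sum_{\sigma,\sigma'}m_B^{\sigma\sigma'}m_B^{\sigma'\sigma}\,,\qquad h_B=\sum_{x\in B}h_x\,.
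\]
The self-adjoint operator $Q_B$ measures the total spin of the block. It is close to $1$ in a ferromagnet and to $1/q$ in a paramagnet. The entropy cost of a given value is expressed by
\[
I(t)\;=\;\inf\Big\{\log q+\sum_{i=1}^q p_i\log p_i\;:\;p\text{ is a probability vector},\ \sum_ip_i^2\geq t\Big\}\,,\qquad t\leq1\,.
\]
This function is nondecreasing. By compactness and by Pinsker's inequality,
\begin{equation}\label{I}
\lim_{t\uparrow1}I(t)=\log q\,,\qquad I(t)\geq\tfrac12\big(t-\tfrac1q\big)_+\,.
\end{equation}

\begin{lemma}\label{lem:Q}
The following statements hold.
\begin{enumerate}[a)]
\item $Q_B$ commutes with every $h_x$, and with $Q_{B'}$ if $B\cap B'=\varnothing$. It commutes with $P_{yz}$ unless exactly one of $y,z$ is in $B$, in which case $\|[Q_B,P_{yz}]\|\leq C/|B|$.
\item $h_B(1-Q_B)\leq C\ell^2K_{B^+}+3|B|^{-1}h_B$.
\item Fix the position of the hole, and let $n\in\{|B|-1,|B|\}$ be the number of spins in $B$. On $(\bb C^q)^{\otimes n}$, the spectrum of $Q_B$ lies in $[0,1+q/|B|]$, and the spectral subspace $\{Q_B\geq t+q/|B|\}$ has dimension at most $(2|B|)^Cq^ne^{-|B|I(t)}$.
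\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in B$ and $z\notin B$, conjugation by $P_{yz}$ adds $|B|^{-1}(X_z^{\sigma\sigma'}-X_y^{\sigma\sigma'})$ to $m_B^{\sigma\sigma'}$. The other assertions in a) are immediate.

For b), note that $\sum_{\sigma,\sigma'}X_y^{\sigma\sigma'}X_z^{\sigma'\sigma}$ equals $P_{yz}$ if $y\neq z$ are occupied, and is nonnegative if $y=z$. Thus, for $x\in B$,
\[
h_x(1-Q_B)\;\leq\;\frac1{|B|^2}\sum_{\substack{y,z\in B\setminus\{x\}\\ y\neq z}}h_x(1-P_{yz})+\frac3{|B|}\,h_x\,.
\]
Sum over $x$ and apply Proposition~\ref{prop:repl}.

For c), we use the Schur--Weyl decomposition, as in \cite{KW}. The space $(\bb C^q)^{\otimes n}$ is a sum of at most $(n+1)^q$ components, indexed by the partitions $\mu$ of $n$ with at most $q$ parts. The component $\mu$ is the tensor product of a representation of $U(q)$, of dimension at most $(n+1)^{q^2}$, and a representation of the symmetric group, of dimension at most $n!/\prod_i\mu_i!\leq\exp\{-n\sum_ip_i\log p_i\}$, where $p=\mu/n$. On this component the Casimir operator $|B|^2Q_B$ equals $\sum_i\mu_i(\mu_i+q+1-2i)$. Hence $Q_B\leq\sum_ip_i^2+q/|B|$ there, and the claim follows from the definition of $I$.
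\end{proof}

\section{Localized states}\label{s4}

We now measure, in a smooth way, the position of the hole and the total spin of the blocks around it. Set
\[
\kappa\;=\;\big\lfloor\min\{\log L,(M/L)^{1/2}\}\big\rfloor\,,\qquad\ell\;=\;\lfloor L/\kappa\rfloor\,,
\]
so that $\kappa\to\infty$. Let $W$ be a cube of side $\kappa^2\ell\sim\kappa L$, partitioned into $\kappa^{2d}$ blocks of side $\ell$. Choose a real function $\zeta$, supported in the concentric cube of half the side, such that
\[
\sum_x\zeta(x)^2=1\,,\qquad\sum_{\{x,y\}}\big(\zeta(x)-\zeta(y)\big)^2\leq\frac C{(\kappa L)^2}\,.
\]
For $j\in\Lambda$, let $W_j=j+W$, with the translated blocks, and let $\zeta_j=\sum_x\zeta(x-j)h_x$. Fix also a smooth real function $\chi$, supported in $(-1,1)$, with $\sum_{a\in\bb Z}\chi(t-a)^2=1$.

An \textit{outcome} $\omega$ consists of a site $j$ and of a label $a_B\in\{0,\dots,\kappa+1\}$ for each block $B$ of $W_j$. We associate to it the operator
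\[
A_\omega\;=\;\chi_\omega\,\zeta_j\,,\qquad\chi_\omega\;=\;\prod_{B\subset W_j}\chi(\kappa Q_B-a_B)\,.
\]
By Lemma~\ref{lem:Q} all the factors commute, and $\sum_\omega A_\omega^2=1$. On the range of $A_\omega$ we have $|\kappa Q_B-a_B|<1$ for every block $B$. Let
\[
p_\omega=\tr[A_\omega\rho A_\omega]\,,\qquad\rho_\omega=A_\omega\rho A_\omega/p_\omega\,,
\]
discarding the outcomes with $p_\omega=0$. The next lemma is a version of the IMS localization formula \cite{CFKS}. It says that the measurement has a negligible effect.

\begin{lemma}\label{lem:IMS}
As operators on $\mc H_1$,
\begin{equation}\label{IMS}
\sum_\omega A_\omega KA_\omega\;\leq\;\big(1+\tfrac1\kappa\big)K+o(L^{-2})\,.
\end{equation}
Moreover, if $O=\sum_xh_xP_{x+y,x+z}$ with $y,z$ distinct and nonzero, then $\|\sum_\omega A_\omega OA_\omega-O\|=o(1)$, uniformly in $y$ and $z$.
\end{lemma}

\begin{proof}
Let $P$ be a transposition. Writing $\chi$ as a Fourier integral and using Lemma~\ref{lem:Q} a), we get $\|[P,\chi(\kappa Q_B-a)]\|\leq C\kappa\ell^{-d}$. For fixed $j$, the operator $P$ commutes with the factors of all blocks but two. The squares of those factors sum to one, and the two remaining blocks have at most $C\kappa^2$ pairs of labels. Hence, for every vector $\eta$,
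\begin{equation}\label{comm}
\sum_{(a_B)}\|[P,\chi_\omega]\eta\|^2\;\leq\;C\kappa^4\ell^{-2d}\|\eta\|^2\,.
\end{equation}
For an edge $e=\{x,y\}$, the norm of $[P_e,\zeta_j]$ is $|\zeta(x-j)-\zeta(y-j)|$. Since $[P_e,A_\omega]=\chi_\omega[P_e,\zeta_j]+[P_e,\chi_\omega]\zeta_j$, we obtain
\[
\sum_\omega\|[P_e,A_\omega]\eta\|^2\;\leq\;C\theta\,\|\eta\|^2\,,\qquad\theta:=(\kappa L)^{-2}+\kappa^4\ell^{-2d}\,.
\]
The operators $A_\omega$ commute with $h_e$. By Young's inequality,
\[
\sum_\omega\|h_e(1-P_e)A_\omega\psi\|^2\;\leq\;\big(1+\tfrac1\kappa\big)\|h_e(1-P_e)\psi\|^2+C\kappa\,\theta\,\|h_e\psi\|^2\,.
\]
Now sum over $e$ and use $\sum_eh_e=2d$. As $d\geq2$ and $\kappa\leq\log L$, we have $\kappa\theta=o(L^{-2})$, which proves \eqref{IMS}.

The operator $O$ commutes with every $h_x$, hence with $\zeta_j$. Applying \eqref{comm} for each position of the hole gives $\sum_\omega\|[O,A_\omega]\eta\|^2\leq C\kappa^4\ell^{-2d}\|\eta\|^2$. The second claim follows from the identity $\sum_\omega A_\omega OA_\omega-O=\sum_\omega A_\omega[O,A_\omega]$ and the Cauchy--Schwarz inequality.
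\end{proof}

We define the free energy of an outcome by
\begin{equation}\label{F}
\mc F(\omega)\;=\;L^2\tr[\rho_\omega K]+\frac1{L^d}\sum_{B\subset W_j}|B|\,I_B\,,\qquad I_B:=I\Big(\frac{a_B-2}\kappa\Big)\,.
\end{equation}

\begin{proposition}\label{prop:decomp}
We have
\[
-\frac1{L^d}\log Z_M(\beta)\;\geq\;\frac{\kappa}{\kappa+1}\sum_\omega p_\omega\,\mc F(\omega)-o(1)\,.
\]
\end{proposition}

\begin{proof}
The map $\psi\mapsto(A_\omega\psi)_\omega$ is an isometry, so it preserves the entropy. Erasing the off-diagonal blocks of a density matrix can only increase the entropy. Therefore
\[
S(\rho)\;\leq\;-\sum_\omega p_\omega\log p_\omega+\sum_\omega p_\omega S(\rho_\omega)\;\leq\;\log V+\kappa^{2d}\log(\kappa+2)+\sum_\omega p_\omega\log\rank A_\omega\,.
\]
For large $L$ we have $q/|B|\leq1/\kappa$. Lemma~\ref{lem:Q} c), applied for each position of the hole in $W_j$, gives
\[
\rank A_\omega\;\leq\;|W|\,q^{V-1}\prod_{B\subset W_j}(2|B|)^Ce^{-|B|I_B}\,.
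\]
Since $\kappa^{2d}\log L=o(L^d)$, it follows that
\[
S(\rho)-\log\big(Vq^{V-1}\big)\;\leq\;-\sum_\omega p_\omega\sum_B|B|\,I_B+o(L^d)\,.
\]
To conclude, use $\log\tr e^{-\beta K}=S(\rho)-\beta\tr[\rho K]$, the bound \eqref{IMS}, and $\beta=L^{d+2}$.
\end{proof}

\section{Upper bound}\label{s5}

In this section we reduce the study of $\mc F$ to a variational problem in $\bb R^d$. Consider a sequence of parameters as in \eqref{regime}, and a sequence of outcomes $\omega$ along which $\mc F(\omega)$ is bounded. We identify $W_j$ with a cube of $\bb Z^d$.

\subsection{The wave function of the hole}
Let $\psi\in\mc H_1\otimes\mc H_1$ be a purification of $\rho_\omega$, with all our operators acting on the first factor. Set $u(x)=\|h_x\psi\|$. This function is supported in the central part of $W_j$, and $\sum_xu(x)^2=1$. By the triangle inequality,
\begin{equation}\label{kato}
\tr[\rho_\omega K]\;=\;\sum_{e=\{x,y\}}\|h_y\psi-P_eh_x\psi\|^2\;\geq\;\sum_{\{x,y\}}\big(u(x)-u(y)\big)^2\,.
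\end{equation}

Let $\bar v:\bb R^d\to\bb R$ be equal to $L^{d/2}u(x)$ on the cell $L^{-1}(x+[0,1)^d)$, and let $v$ be the multilinear interpolation of the same values. In each cell, a partial derivative of $v$ is a convex combination of difference quotients. Jensen's inequality and \eqref{kato} then yield
\begin{equation}\label{interp}
\int|\nabla v|^2\;\leq\;L^2\sum_{\{x,y\}}\big(u(x)-u(y)\big)^2\;\leq\;L^2\tr[\rho_\omega K]\,.
\end{equation}
The right-hand side is bounded, so $\|v-\bar v\|_2=O(L^{-1})$ and $\|v\|_2\to1$.

\subsection{The polarized region}
We call a block \textit{polarized} if $a_B\geq\kappa-2$. Let $\Omega\subset\bb R^d$ be the union of the cells of the sites in polarized blocks.

If $B$ is not polarized, then $1-Q_B\geq2/\kappa$ on the range of $A_\omega$. The sets $B^+$ have bounded overlap, so Lemma~\ref{lem:Q} b) gives
\[
\int_{\Omega^c}\bar v^2\;\leq\;C\kappa\,\big(\ell^2\tr[\rho_\omega K]+\ell^{-d}\big)\;=\;O(\kappa^{-1})\,.
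\]
Hence $\int_{\Omega^c}v^2\to0$: the hole is confined to the polarized region.

If $B$ is polarized, then $I_B\geq I(1-4/\kappa)=\log q-o(1)$ by \eqref{I}. In particular $|\Omega|$ is bounded, and
\begin{equation}\label{split}
\begin{split}
\mc F(\omega)\;\geq\;&\Big[\int|\nabla v|^2+|\Omega|\log q\Big]+\Big[L^2\tr[\rho_\omega K]-\int|\nabla v|^2\Big]\\
&+\Big[\frac1{L^d}\sum_{B\text{ not polarized}}|B|\,I_B\Big]-o(1)\,.
\end{split}
\end{equation}
The second and third brackets are nonnegative. By Lemma~\ref{lem:FK}, the first one is at least $c_*-o(1)$. Applying this to the outcomes that minimize $\mc F$, and then using Proposition~\ref{prop:decomp}, we arrive at the following result.

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\min_\omega\mc F(\omega)\geq c_*-o(1)$. Consequently,
\[
\varlimsup\, L^{-d}\log Z_M(\beta)\;\leq\;-c_*\,.
\]
\end{proposition}

\section{Lower bound}\label{s6}

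\subsection{One hole}
The trial states are the polarized balls of \cite{Nagaoka,Andreev}.

\begin{proposition}[Lower bound]\label{prop:lower}
As $r\to\infty$, uniformly in $M\geq10r$, the fraction of the eigenvalues of $K$ on $\mc H_1$ that do not exceed $(1+o(1))\lambda_dr^{-2}$ is at least $\exp\{-(1+o(1))\,b_dr^d\log q\}$.
\end{proposition}

\begin{proof}
For $z\in\Lambda$, let $D_z$ be the set of sites within distance $r+1$ of $z$, and let $g_z$ be the $\ell^2$-normalized multiple of $\varphi((\cdot-z)/r)$. For a configuration $\xi$ of spins outside $D_z$, define
\[
\psi_{z,\xi}\;=\;\sum_xg_z(x)\,\big|\text{hole at }x,\ \text{spin }1\text{ on }D_z\setminus\{x\},\ \xi\text{ outside }D_z\big\>\,.
\]
Its energy is $\sum_{\{x,y\}}(g_z(x)-g_z(y))^2=(1+o(1))\lambda_dr^{-2}$. Choose $cVr^{-d}$ centres $z$ at mutual distances at least $2r+5$. The corresponding vectors $\psi_{z,\xi}$ are orthonormal, and $K$ has no matrix element between two different ones. There are at least $cVr^{-d}q^{V-|D_z|}$ of them, and $|D_z|=(1+o(1))b_dr^d$. The min-max principle finishes the proof.
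\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Taking $r=R$ in Proposition~\ref{prop:lower} and recalling \eqref{cstar}, we obtain $\log Z_M(\beta)\geq-(c_*+o(1))L^d$. The converse inequality is Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Letting $M\to\infty$ in Proposition~\ref{prop:lower} gives the lower bound on $\mc N(E)$. For the upper bound, choose $\beta$ such that $\lambda_dR^{-2}=E$. By Theorem~\ref{thm:free},
\[
\log\mc N(E)\;\leq\;\beta E+\log Z(\beta)\;=\;\big(\lambda_dr_*^{-2}-c_*+o(1)\big)L^d\;=\;-(1+o(1))\,b_dR^d\log q\,,
\]
and $R^d=(\lambda_d/E)^{d/2}$.
\end{proof}

\subsection{Positive density of holes}\label{sub:density}
A cruder trial state bounds the energy for any number of holes.

\begin{lemma}\label{lem:energy}
In the setting of Theorem~\ref{thm:density}, $\tr[\rho K]\leq CNR_0^{-2}$.
\end{lemma}

\begin{proof}
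Since $K\leq4dN$, we may assume that $R_0\geq100$. Let $r=\lfloor R_0/10\rfloor$. As $R_0\leq M$, the torus contains $n\geq V(2r)^{-d}\geq N$ disjoint cubes of side $r$. Choose $N$ of them and a configuration of spins outside the chosen cubes. Let $|\xi\>$ be the basis vector obtained by placing one hole, at a site $x_i$, in the $i$-th chosen cube and spin $1$ at its other sites.

Let $g_i$ be an $\ell^2$-normalized function supported in the interior of the $i$-th cube, with $\sum_{\{x,y\}}(g_i(x)-g_i(y))^2\leq Cr^{-2}$. With the convention $P_{xx}=1$, the vector
\[
\prod_{i=1}^N\Big(\sum_xg_i(x)P_{x_ix}\Big)|\xi\>
\]
has energy at most $CNr^{-2}$. Different choices give orthonormal vectors. By Jensen's inequality,
\[
\tr e^{-\beta K}\;\geq\;\binom nN q^{V-Nr^d}e^{-C\beta Nr^{-2}}\,.
\]
We have $\binom nN\geq(n/N)^N$ and $\dim\mc H_N\leq(eV/N)^Nq^V$. Hence
\[
\beta\tr[\rho K]\;=\;S(\rho)-\log\tr e^{-\beta K}\;\leq\;\log\frac{\dim\mc H_N}{\tr e^{-\beta K}}\;\leq\;CN\big(R_0^d+\beta R_0^{-2}\big)\,.
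\]
The claim follows because $R_0^{d+2}\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The left-hand side is at most $C$. We may thus assume that $\ell/R_0$ is small, so that $B^+$ embeds in the torus for a cube $B$ of side $4\ell$. Sum the inequality of Proposition~\ref{prop:repl} over all translates of $B$. Each triple $(x,x+y,x+z)$ with $|y|,|z|\leq\ell$ lies in at least $c\ell^d$ translates of $B$, and each edge lies in at most $C\ell^d$ translates of $B^+$. Therefore
\[
\sum_x\sum_{\substack{0<|y|,|z|\leq\ell\\ y\neq z}}h_x(1-P_{x+y,x+z})\;\leq\;C\ell^{2d+2}K\,.
\]
The projection $\frac12(1-P_{yz})$ preserves the number of holes in $\{y,z\}$. It coincides with $\Pi_{yz}$ when this number is $0$ or $2$, and so it dominates $\Pi_{yz}$. It remains to apply Lemma~\ref{lem:energy}.
\end{proof}

\section{Shape of the polaron}\label{s7}

Fix $F$ as in Theorem~\ref{thm:shape}, and define the bounded operator
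\[
O_F\;=\;\frac1{R^{2d}}\sum_{\substack{x,y,z\\ \rm distinct}}F\Big(\frac{y-x}R,\frac{z-x}R\Big)\,h_x\Big(P_{yz}-\frac1q\Big)\,.
\]
We have to show that $\tr[\rho\,O_F]\to(1-\frac1q)\iint F\Phi$. We first do so for the localized states of almost minimal free energy.

\subsection{Almost optimal outcomes}
Consider a sequence of outcomes with $\mc F(\omega)\to c_*$, and keep the notation of Section~\ref{s5}. In \eqref{split}, the first bracket tends to $c_*$ and the other two tend to zero. By Lemma~\ref{lem:FK}, after passing to a subsequence and translating the origin,
\begin{equation}\label{conv}
\bar v\to\varphi_*\ \text{ in }L^2\,,\qquad|\Omega\,\triangle\,\mc B_*|\to0\,,\qquad L^2\tr[\rho_\omega K]\to\int|\nabla\varphi_*|^2\,.
\end{equation}
Since $u$ is supported in the central part of $W_j$, every site within distance $O(L)$ of the new origin belongs to $W_j$.

Each block of $\Omega$ is polarized, but the direction of polarization could still vary across the ball. The next lemma rules this out. Fix $0<\eps<1/2$, and let $\mathbf B$ be the set of sites within distance $(1-\eps)R$ of the origin.

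\begin{lemma}[Inside the ball]\label{lem:inside}
We have
\[
\frac1{L^{2d}}\sum_{\substack{x,y,z\in\mathbf B\\ \rm distinct}}\<\psi,h_x(1-P_{yz})\psi\>\;\longrightarrow\;0\,.
\]
\end{lemma}

\begin{proof}
Choose $\tau>0$ such that $\varphi_*>\tau$ on the closure of $\mc B_\eps:=(1-\eps)\mc B_*$. Set
\[
\tilde u=\min\{u,\tau L^{-d/2}\}\,,\qquad\hat u=u-\tilde u\,,\qquad\tilde\psi=\sum_{x:\,u(x)>0}\frac{\tilde u(x)}{u(x)}\,h_x\psi\,.
\]
Write $h_x\psi=u(x)f_x$, where $f_x$ is a unit vector. For an edge $e=\{x,y\}$,
\[
\|h_y\psi-P_eh_x\psi\|^2\;=\;\big(u(x)-u(y)\big)^2+u(x)u(y)\,\|f_y-P_ef_x\|^2\,,
\]
and the same identity holds for $\tilde\psi$, with $\tilde u$ in place of $u$. The increments of $\tilde u$ and $\hat u$ have the same sign, and $\tilde u\leq u$. Hence
\[
\|h_y\psi-P_eh_x\psi\|^2\;\geq\;\|h_y\tilde\psi-P_eh_x\tilde\psi\|^2+\big(\hat u(x)-\hat u(y)\big)^2\,.
\]
Using this inequality for the edges in $\mathbf B^+$, and the triangle inequality for the others, we get
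\[
\tr[\rho_\omega K]\;\geq\;\<\tilde\psi,K_{\mathbf B^+}\tilde\psi\>+\sum_{\{x,y\}\subset\mathbf B^+}\big(\hat u(x)-\hat u(y)\big)^2+\sum_{\{x,y\}\not\subset\mathbf B^+}\big(u(x)-u(y)\big)^2\,.
\]
The rescaled interpolations of $\hat u$ and $u$ converge in $L^2$ to $(\varphi_*-\tau)_+$ and $\varphi_*$. By the local form of \eqref{interp} and lower semicontinuity, the lower limit of $L^2$ times the last two sums is at least
\[
\int_{\mc B_\eps}|\nabla(\varphi_*-\tau)_+|^2+\int_{\mc B_\eps^c}|\nabla\varphi_*|^2\;=\;\int|\nabla\varphi_*|^2\,.
\]
In view of \eqref{conv}, $L^2\<\tilde\psi,K_{\mathbf B^+}\tilde\psi\>\to0$. Proposition~\ref{prop:repl} now proves the lemma with $\tilde\psi$ in place of $\psi$.

To return to $\psi$, note that each term of the sum is nonnegative, and is multiplied by $(\tilde u(x)/u(x))^2$ when $\psi$ is replaced by $\tilde\psi$. This factor is bounded below at the sites where $L^{d/2}u(x)\leq2\max\varphi_*$. The sum of $u(x)^2$ over the remaining sites tends to zero, by \eqref{conv}.
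\end{proof}

\begin{lemma}[Outside the ball]\label{lem:outside}
For every block $B$ of $W_j$,
\[
\sum_x\ \max_{z\notin B\cup\{x\}}\ \Big|\frac1{|B|}\sum_{y\in B\setminus\{x\}}\Big\<\psi,h_x\Big(P_{yz}-\frac1q\Big)\psi\Big\>\Big|\;\leq\;C\Big(I_B+\frac1\kappa\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\bar m^{\sigma\sigma'}=m_B^{\sigma\sigma'}-q^{-1}\one\{\sigma=\sigma'\}$. We have $\sum_\sigma m_B^{\sigma\sigma}\geq1-|B|^{-1}$, and $Q_B\leq(a_B+1)/\kappa$ on the range of $A_\omega$. Together with \eqref{I}, this gives
\[
\sum_{\sigma,\sigma'}\|\bar m^{\sigma\sigma'}\psi\|^2\;\leq\;\<\psi,Q_B\psi\>-\frac1q+\frac2{|B|}\;\leq\;2I_B+\frac4\kappa\,.
\]
For $z\notin B\cup\{x\}$, the operator $|B|^{-1}\sum_{y\in B\setminus\{x\}}h_x(P_{yz}-\frac1q)$ equals $\sum_{\sigma,\sigma'}X_z^{\sigma'\sigma}\bar m^{\sigma\sigma'}h_x$, up to a term bounded by $|B|^{-1}h_x$. Its expectation is therefore at most $u(x)\sum_{\sigma,\sigma'}\|h_x\bar m^{\sigma\sigma'}\psi\|+|B|^{-1}u(x)^2$ in absolute value. Sum over $x$ and use the Cauchy--Schwarz inequality.
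\end{proof}

\begin{corollary}\label{cor:good}
If $\mc F(\omega)\to c_*$, then $\tr[\rho_\omega O_F]\to(1-\frac1q)\iint F\Phi$.
\end{corollary}

\begin{proof}
It suffices to argue along a subsequence satisfying \eqref{conv}. In this proof, $O(\eps)$ may depend on $F$. The terms of $O_F$ with $x\notin\mathbf B$ contribute $O(\eps)+o(1)$. In the other terms, $y$ and $z$ range over a region of diameter $O(L)$. Since $\ell=o(L)$, we may discard the pairs $y,z$ lying in the same block, and treat $F$ as constant in $y$ and in $z$ on each block, with an error $o(1)$.

The third bracket of \eqref{split} tends to zero. Thus the sum of $L^{-d}|B|(I_B+\kappa^{-1})^{1/2}$, over the blocks of this region which are not polarized, tends to zero as well. By Lemma~\ref{lem:outside}, the terms in which $y$ or $z$ lies in such a block contribute $o(1)$.

We are left with the terms in which both $y$ and $z$ lie in polarized blocks. By \eqref{conv}, we may replace this condition by $y,z\in\mathbf B$, with an error $O(\eps)+o(1)$. Lemma~\ref{lem:inside} then allows us to replace $P_{yz}$ by $1$. Letting $\eps\downarrow0$ after the limit, we find
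\[
\lim\,\tr[\rho_\omega O_F]\;=\;\Big(1-\frac1q\Big)\int\varphi_*(x)^2\iint_{\mc B_*\times\mc B_*}F\Big(\frac{y-x}{r_*},\frac{z-x}{r_*}\Big)\,\frac{dy\,dz}{r_*^{2d}}\,dx\,.
\]
A change of variables finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}
By Theorem~\ref{thm:free} and Proposition~\ref{prop:decomp}, $\sum_\omega p_\omega\mc F(\omega)\leq c_*+o(1)$. By Proposition~\ref{prop:upper}, $\min_\omega\mc F(\omega)\geq c_*-o(1)$. Hence there is a sequence $\alpha\to0$ such that the outcomes with $\mc F(\omega)\leq c_*+\alpha$ have total probability $1-o(1)$. Corollary~\ref{cor:good} applies to any sequence of such outcomes, so it holds uniformly over them. Since $O_F$ is bounded, the second part of Lemma~\ref{lem:IMS} yields
\[
\tr[\rho\,O_F]\;=\;\sum_\omega p_\omega\tr[\rho_\omega O_F]+o(1)\;\longrightarrow\;\Big(1-\frac1q\Big)\iint F\Phi\,.\eqno\qed
\]

\appendix
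\section{Auxiliary results}\label{app}

\subsection{The change of signs}
Number the sites by $i(x)\in\{1,\dots,V\}$, and start from the basis in which the creation operators are applied in this order. The hop of an electron across an edge $\{x,y\}$ then carries the sign $(-1)^k$, where $k$ is the number of electrons strictly between $x$ and $y$ in the ordering. The operator $P_{xy}$ carries the sign $(-1)^{k'}$, where $k'$ is the number of holes between them, and $k+k'=|i(x)-i(y)|-1$.

Multiply each basis vector by $\prod_x(-1)^{i(x)+x_1+\dots+x_d}$, the product running over the holes. This is well defined because $M$ is even. The sign of the hop is multiplied by $(-1)^{i(x)-i(y)+1}$, and becomes $(-1)^{k'}$. Thus the edge $e$ contributes $-P_e$ to $H$ if it contains exactly one hole, and zero otherwise. Adding $2dN=\sum_{\{x,y\}}(h_x+h_y)$ gives \eqref{K}, since $1-P_e=2$ on two holes. The transformation depends only on the positions of the holes, so it changes neither $h_x$ nor the spin operators.

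\subsection{The variational problem}
The Faber--Krahn inequality states that
\begin{equation}\label{FK}
\int|\nabla w|^2\;\geq\;\lambda_d\,\Big(\frac{b_d}{|\{w\neq0\}|}\Big)^{2/d}\int w^2\,,\qquad w\in H^1(\bb R^d)\setminus\{0\}\,.
\end{equation}
If $w\geq0$ and $|\{w\neq0\}|<\infty$, equality holds only for the first Dirichlet eigenfunction of a ball. This follows from the equality case of the P\'olya--Szeg\H o inequality \cite{BZ}. We need the following stability statement, whose proof is a standard concentration-compactness argument \cite{Lions}.

\begin{lemma}\label{lem:FK}
Let $v_n\in H^1(\bb R^d)$ be nonnegative and let $\Omega_n\subset\bb R^d$ be measurable, with $\|v_n\|_2\to1$ and $\int_{\Omega_n^c}v_n^2\to0$. Then
\[
\varliminf_n\Big\{\int|\nabla v_n|^2+|\Omega_n|\log q\Big\}\;\geq\;c_*\,.
\]
If the expression in braces tends to $c_*$, then, along a subsequence and after translations, $v_n\to\varphi_*$ in $L^2$, $|\Omega_n\triangle\mc B_*|\to0$ and $\int|\nabla v_n|^2\to\int|\nabla\varphi_*|^2$.
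\end{lemma}

\begin{proof}
Suppose that $w_n\in H^1$, $\|w_n\|_2^2\to s>0$, $|E_n|\to m<\infty$ and $\int_{E_n^c}w_n^2\to0$. We claim that
\begin{equation}\label{FKsoft}
\varliminf_n\int|\nabla w_n|^2\;\geq\;s\,\lambda_d\,(b_d/m)^{2/d}\,,
\end{equation}
the right-hand side being infinite if $m=0$. Indeed, choose $\eps_n\to0$ with $\eps_n^{-2}\int_{E_n^c}w_n^2\to0$. The function $(|w_n|-\eps_n)_+$ is nonzero on a set of volume at most $m+o(1)$, and its squared norm tends to $s$. Applying \eqref{FK} to it gives \eqref{FKsoft}.

The first assertion follows from \eqref{FKsoft} and \eqref{cstar}. If the limit is $c_*$, the uniqueness of $r_*$ also gives $|\Omega_n|\to m:=|\mc B_*|$ and $\int|\nabla v_n|^2\to\lambda_d(b_d/m)^{2/d}=\int|\nabla\varphi_*|^2$.

By H\"older's inequality on $\Omega_n$, no subsequence of $v_n$ tends to zero in $L^p$, for any $p>2$. By Lions' lemma \cite{Lions}, after translations and along a subsequence, $v_n$ converges weakly in $H^1$ and almost everywhere to some $v\neq0$. Let $E=\{v>0\}$ and $s=\|v\|_2^2$. Since $\int_{\Omega_n^c}v_n^2\to0$, every subset $E'\subset E$ of finite volume satisfies $|E'\setminus\Omega_n|\to0$. Thus $0<|E|\leq m$ and $|E\setminus\Omega_n|\to0$.

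Set $w_n=v_n-v$, so that $\|w_n\|_2^2\to1-s$. As $E$ has finite volume, the Sobolev inequality and Vitali's theorem give $\int_Ew_n^2\to0$. Hence $w_n$ is concentrated on $\Omega_n\setminus E$, whose volume tends to $m-|E|$. Moreover, $\int|\nabla v_n|^2=\int|\nabla v|^2+\int|\nabla w_n|^2+o(1)$. If $s<1$, then \eqref{FK} and \eqref{FKsoft} would give
\[
m^{-2/d}\;\geq\;s\,|E|^{-2/d}+(1-s)(m-|E|)^{-2/d}\;>\;m^{-2/d}\,,
\]
which is absurd. So $s=1$ and $v_n\to v$ in $L^2$. By lower semicontinuity, $|E|=m$ and equality holds in \eqref{FK} for $v$. Therefore $v$ is a translate of $\varphi_*$, and $|\Omega_n\triangle E|\to0$.
\end{proof}

\end{document}
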